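# A short proof of the BRST description of super cosets and their N = 2 structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Suh and Yoon proved that a super coset at irrational level is a relative supersymmetric semi-infinite cohomology. They also proved that, under the Kazama–Suzuki condition, an N = 3/2 structure on the complex induces an N = 2 structure on cohomology. We give short proofs of both theorems by decomposing the superconformal vector according to fermion number. The first theorem is extended to all shifted levels that are not negative rational.

## 1. Introduction

**Known results.** We reprove Theorems 1.1 and 1.3 and Corollary 1.4 of [CSY]. To my knowledge, [CSY] contains the only earlier proofs in this generality.

- For the coset theorem, [CSY] splits the complex into three tensor factors and constructs an equivariant homotopy equivalence with a non-supersymmetric complex. It then applies the vanishing theorem for relative semi-infinite cohomology of [FGZ] and [CLNS, Theorem 3.3].
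- For the N = 2 theorem, [CSY] derives identities among the structure constants of a Manin pair and uses them to compute the operator products.

Several parts are older for Lie algebras. The N = 2 coset is due to Kazama and Suzuki [KS]. Getzler [G] realized Kazama's N = 3/2 algebra [Kaz] from Manin pairs, by verifying operator products among its odd generators. Rhedin [R] and Figueroa-O'Farrill and Stanciu [FS1, FS2] showed that the total and coset superconformal vectors are cohomologous; [FS1] gives an explicit cubic primitive.

**What is new.** Our proof has three steps.

1. The difference of the total and coset superconformal vectors has only odd charges under an exact current. It is therefore exact, and no primitive has to be found (Proposition 2).
2. Each summand of the gauged algebra then gives an exact Virasoro zero mode. A Casimir estimate shows that their joint generalized kernel in the relative complex *is* the coset (§5). No vanishing theorem, spectral sequence or decomposition into affine modules is needed.
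3. All N = 3/2 relations follow from the charge components of two identities of N = 1 theory (Lemma 4). No operator product of two odd generators is computed.

The conclusions are also somewhat stronger. Theorem A includes positive rational shifted levels. Theorem B(c) gives the N = 2 structure on the coset with no restriction on the level or on the type of the subalgebra.

**Borrowed ideas.** The current $N+\rho$ below, and the condition $\rho\perp[\mathfrak a^\pm,\mathfrak a^\pm]$, appear in [G]. The identity $d\xi=U_W$ appears in [CSY, §6], where it serves to remove ghosts from the current; compare [FS2, §7.3]. Exact Virasoro operators were used to constrain BRST cohomology in [KaS, HR]. Sugawara eigenvalues were used to study commutants in [CL]. We prove everything we use except the classical facts (F1)–(F3) below.

## 2. Setting and statements

All spaces are complex superspaces, and all bases are homogeneous. In an exponent of $-1$, a vector or an index stands for its parity. We write $ab=a_{(-1)}b$ and $abc=a(bc)$.

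### Superconformal structures

An odd vector $G$ is *superconformal* if $[G_\lambda G]=2T+\frac{\mathsf c}{3}\lambda^2$, where $T$ is a conformal vector of central charge $\mathsf c$ for which $G$ is primary of weight $3/2$. Put $D=G_{(0)}$ and $S=G_{(1)}$. The commutator formula gives, on any module,

$$
D^2=T_{(0)},\qquad [S,D]=2T_{(1)},\qquad [G_{(2)},D]=2S^2=2T_{(2)},\tag{1}
$$

$$
[S,a_{(n)}]=(Da)_{(n+1)}\qquad\text{if } Sa=0.\tag{2}
$$

A pair $(G,U)$ is an *N = 3/2 structure* if $G=G^++G^-+\Phi$ and the following holds. There is a conformal vector $T$ of central charge $\mathsf c$ for which $U$, $G^\pm$, $\Phi$ and a further vector $F$ are primary of weights $1,\frac32,\frac32,2$. Up to skew-symmetry, the only other possibly nonzero brackets are

$$
\begin{gathered}
{}[U_\lambda U]=\tfrac{\mathsf c}{3}\lambda,\quad [U_\lambda G^\pm]=\pm G^\pm,\quad [U_\lambda\Phi]=-3\Phi,\quad [U_\lambda F]=-2F,\\
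[G^+{}_\lambda G^-]=T+\tfrac12\partial U+\lambda U+\tfrac{\mathsf c}{6}\lambda^2,\\
[G^+{}_\lambda\Phi]=F,\quad [G^-{}_\lambda G^-]=-2F,\quad [G^-{}_\lambda F]=(\partial+3\lambda)\Phi .
\end{gathered}\tag{3}
$$

It is an *N = 2 structure* if $\Phi=0$. The formulation in [CSY, §1] is read off from (3), using $DU=-G^++G^-+3\Phi$.

### Classical facts

A *quadratic* Lie superalgebra $\mathfrak q$ is a finite-dimensional one with an even, nondegenerate, supersymmetric, invariant form. Its super-affine vertex algebra $V(\mathfrak q)$ is freely generated by $\mathfrak q$ and a parity-reversed copy $\bar{\mathfrak q}$, with

$$
[x_\lambda y]=[x,y]+(x,y)\lambda,\qquad [x_\lambda\bar y]=(-1)^x\overline{[x,y]},\qquad [\bar x_\lambda\bar y]=(-1)^x(x,y).
$$

**(F1) The Kac–Todorov construction** ([KT], [HK, Example 5.9]). For bases of $\mathfrak q$ with $(e_i,e^j)=\delta_{ij}$, put

$$
\tilde x=x-\tfrac12\sum_i\bar e_i\,\overline{[e^i,x]},\qquad 
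\omega=\tfrac16\sum_{i,j,k}(-1)^{ij+i}(e^i,[e^j,e^k])\,\bar e_i\bar e_j\bar e_k .
$$

The currents $\tilde x$ commute with $\bar{\mathfrak q}$. The basis-independent vector

$$
G_{\mathfrak q}=\sum_i(-1)^i\bar e_i\,e^i+2\omega=\sum_i(-1)^i\bar e_i\,\tilde e^i-\omega\tag{4}
$$

is superconformal. It satisfies $[G_{\mathfrak q}{}_\lambda\bar x]=x$ and $[G_{\mathfrak q}{}_\lambda x]=(\partial+\lambda)\bar x$, and $\bar x,x$ are primary of weights $\frac12,1$.

**(F2) Ghosts** ([FMS, FGLS]). Let $\{u_i\}$ be a basis of a superspace $\mathfrak h$. Let $\Lambda$ be freely generated by $\beta_i,\gamma^i$ of the parity of $u_i$ and $b_i,c^i$ of the opposite parity, with nonzero brackets $[b_i{}_\lambda c^j]=[\gamma^i{}_\lambda\beta_j]=\delta_{ij}$. Then

$$
G_\Lambda=\sum_i\big(b_i\gamma^i-(-1)^i\beta_i\,\partial c^i\big),\qquad U_\Lambda=-\sum_i\beta_i\gamma^i
$$

form an N = 2 structure. The weights of $c^i,\gamma^i,\beta_i,b_i$ are $0,\frac12,\frac12,1$. Moreover $[G_\Lambda{}_\lambda\beta_i]=b_i$ and $[G_\Lambda{}_\lambda c^i]=\gamma^i$. In [CSY], $\beta_i$ and $c^i$ are called $\phi_i$ and $\phi^i$.

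**(F3) Casimir eigenvalues.** Finite-dimensional modules over a simple Lie algebra or over $\mathfrak{osp}_{1|2m}$ are completely reducible (Weyl; [DH]). The Casimir element of the Killing form acts on each nontrivial irreducible one by a positive rational number. For $\mathfrak{osp}_{1|2m}$ and integral highest weight $\lambda_1\ge\dots\ge\lambda_m\ge0$, this number is $\sum_i\lambda_i(\lambda_i+2m-2i+1)/(4m+2)$.

### The complex

Let $\mathfrak g$ be quadratic, and let $\mathfrak h\subset\mathfrak g$ be a subalgebra on which the form is nondegenerate. Let $\mathfrak h'$ be a copy of $\mathfrak h$ with the negated form. Put

$$
\mathfrak e=\mathfrak h\oplus\mathfrak h'\ \subset\ \mathfrak d=\mathfrak g\oplus\mathfrak h',\qquad 
W=V(\mathfrak e)\otimes\Lambda\ \subset\ C=V(\mathfrak d)\otimes\Lambda .
$$

These vertex algebras have superconformal vectors $G_W=G_{\mathfrak e}+G_\Lambda$ and $G_C=G_{\mathfrak d}+G_\Lambda$. The two operators $D$ agree on $W$.

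Choose bases of $\mathfrak h$ with $(u_i,u^j)=\delta_{ij}$, and write $[u_j,u_k]=\sum_r h^r_{jk}u_r$. The vectors

$$y_i=u_i+u_i',\qquad y^i=\tfrac12\big(u^i-(u^i)'\big)$$

are dual bases of complementary isotropic subspaces $\mathfrak e^+,\mathfrak e^-$ of $\mathfrak e$. Define

$$
q^i=-\tfrac12\sum_{j,k}(-1)^{jk+j}h^i_{jk}c^jc^k,\qquad 
Q=\sum_i\big((-1)^i\bar y_ic^i+\beta_iq^i\big),\qquad d=(DQ)_{(0)}.
$$

Give $c^i,\gamma^i$ degree $1$ and $b_i,\beta_i$ degree $-1$. Then $(C,d)$ is the supersymmetric semi-infinite complex of [CSY]; we check $d^2=0$ in §4. With $J_i=db_i$, the relative complex is the $d$-stable vertex subalgebra

$$
C_{\rm rel}=\{v\in C:\ b_{i(0)}v=J_{i(0)}v=0\ \text{ for all }i\}.
$$

Put $W_{\rm rel}=W\cap C_{\rm rel}$. The coset

$$K=\operatorname{Com}(V(\mathfrak h),V(\mathfrak g))$$

commutes with $W$, which contains $DQ$, $b_i$ and $J_i$. So $K$ consists of relative cocycles of degree $0$.

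**Theorem A.** *Let $\mathfrak h=\mathfrak s_0\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_p$, where $\mathfrak s_0$ is an abelian Lie algebra and each other $\mathfrak s_\nu$ is a simple Lie algebra or some $\mathfrak{osp}_{1|2m}$. For $\nu\ge1$, write the form on $\mathfrak s_\nu$ as $\ell_\nu$ times its Killing form, and suppose $\ell_\nu\notin\mathbb Q_{\le0}$. Then $K\to H(C_{\rm rel})$ is an isomorphism of vertex algebras. In particular, $H^n(C_{\rm rel})=0$ for $n\neq0$.*

Theorem 1.1 of [CSY] is the case where every $\ell_\nu-\frac12$ is irrational.

For isotropic subspaces $\mathfrak a^+,\mathfrak a^-$ of a quadratic Lie superalgebra, with bases satisfying $(v_a,v^b)=\delta_{ab}$, put

$$
N_{\mathfrak a}=\sum_a(-1)^a\bar v^a\bar v_a,\qquad \rho_{\mathfrak a}=\sum_a(-1)^a[v_a,v^a],\qquad U_{\mathfrak a}=N_{\mathfrak a}+\rho_{\mathfrak a}.\tag{5}
$$

**Theorem B.** *Let $\mathfrak h\subset\mathfrak g$ be any nondegenerate subalgebra satisfying the Kazama–Suzuki condition: $\mathfrak h^\perp=\mathfrak t^+\oplus\mathfrak t^-$, with $\mathfrak t^\pm$ isotropic and $[\mathfrak t^\pm,\mathfrak h\oplus\mathfrak t^\pm]\subset\mathfrak t^\pm$. Put*

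$$\mathfrak a^\pm=\mathfrak e^\pm\oplus\mathfrak t^\pm,\qquad U_C=U_{\mathfrak a}+U_\Lambda,\qquad \mathcal D=-\pi_+\operatorname{ad}\rho_{\mathfrak a}|_{\mathfrak a^+},$$

*where $\pi_+$ projects $\mathfrak d$ onto $\mathfrak a^+$ along $\mathfrak a^-$.*

*(a) $(G_{\mathfrak d},U_{\mathfrak a})$ is an N = 3/2 structure on $V(\mathfrak d)$, of central charge $\frac32\operatorname{sdim}\mathfrak g+\frac32\operatorname{sdim}\mathfrak h+3\operatorname{str}\mathcal D$.*

*(b) $G_C$ and $U_C$ are relative cocycles. Their classes form N = 2 structures on $H(C)$ and on $H(C_{\rm rel})$, of central charge $\frac32\operatorname{sdim}\mathfrak g-\frac32\operatorname{sdim}\mathfrak h+3\operatorname{str}\mathcal D$.*

*(c) These classes are the images of $G_{\mathfrak g}-G_{\mathfrak h}$ and $U_{\mathfrak t}$, which form an N = 2 structure on $K$.*

Formula (1.1) of [CSY] is the pair $(G_{\mathfrak d},U_{\mathfrak a})$ written in bases of $\mathfrak a^\pm$. So (a) and (b) contain Theorem 1.3 of [CSY], and with Theorem A they give its Corollary 1.4. The unimodularity of $\mathfrak h$ assumed there is automatic, by (6) below.

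## 3. Fermion number

**Lemma 1.** *Let $N,\rho,U$ be given by (5) for $\mathfrak a^\pm\subset\mathfrak q$.*

*(i) If $\operatorname{ad}x$ preserves both $\mathfrak a^+$ and $\mathfrak a^-$, then $x_{(0)}N=x_{(0)}\rho=0$.*

*(ii) For $x\in\mathfrak q$,*
$$(x,\rho)=\sum_a(-1)^a([x,v_a],v^a)=-\sum_a(-1)^a(v_a,[x,v^a]).$$
*Thus, for either sign, $(x,\rho)=\pm\operatorname{str}_{\mathfrak a^\pm}\operatorname{ad}x$ whenever $\operatorname{ad}x$ preserves $\mathfrak a^\pm$.*

*Suppose now that $\mathfrak q=\mathfrak a^+\oplus\mathfrak a^-$.*

*(iii) $G_{\mathfrak q}=G_3+G_1+G_{-1}+G_{-3}$ with $N_{(0)}G_n=nG_n$. In a basis adapted to $\mathfrak a^\pm$, the component $G_{\pm3}$ consists of the terms of $-\omega$ whose coefficient $(x,[y,z])$ has $x,y,z\in\mathfrak a^\pm$.*

*(iv) $SU=0$, $\ x_{(1)}U=0$ for all $x\in\mathfrak q$, and $U_{(1)}U=\frac12\operatorname{sdim}\mathfrak q-(\rho,\rho)$.*

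*Proof.* (i) Such an $x$ kills the canonical tensor $\sum v^a\otimes v_a$. The vectors $N$ and $\rho$ are its images under the equivariant maps $y\otimes z\mapsto(-1)^y\bar y\bar z$ and $y\otimes z\mapsto-[y,z]$.

(ii) This is invariance of the form.

(iii) A single contraction gives $[N_\lambda\bar x]=\mp\bar x$ for $x\in\mathfrak a^\pm$. Also $N$ commutes with every $\tilde x$. Now use the second expression in (4).

(iv) By (2),
$$SN=\sum_a(-1)^av^a_{(0)}\bar v_a=\sum_a\overline{[v^a,v_a]}=-\bar\rho .$$
Since $S\rho=\bar\rho$, we get $SU=0$. The operator $S$ also kills $\bar x_{(0)}U\in\bar{\mathfrak q}$. Hence $x_{(1)}=[S,\bar x_{(0)}]$ kills $U$.

Taking $x=\rho$ gives $N_{(1)}\rho=\rho_{(1)}N=-(\rho,\rho)$. Also $N_{(1)}N=\sum_a(-1)^a\bar v^a_{(0)}\bar v_a=\operatorname{sdim}\mathfrak a^+$. The sum of these two numbers is $N_{(1)}U=U_{(1)}U$. ∎

The Casimir tensor $\sum(-1)^iu_i\otimes u^i$ of $\mathfrak h$ is supersymmetric, so the bracket kills it. Together with (ii), this gives

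$$
\rho_{\mathfrak e}=0,\qquad \operatorname{str}_{\mathfrak h}\operatorname{ad}u_k=(y_k,\rho_{\mathfrak e})=0.\tag{6}
$$

## 4. The superconformal vector of $W$ is exact

We first record the differential on generators. For $x\in\mathfrak d$,

$$
\begin{gathered}
d\bar x=\sum_k\big(c^k\,\overline{[y_k,x]}-(-1)^k(y_k,x)\gamma^k\big),\\
dc^r=q^r,\qquad d\beta_j=-\bar y_j-\sum_{k,r}(-1)^{kr}h^r_{jk}\,c^k\beta_r .
\end{gathered}\tag{7}
$$

The first formula holds because $DQ=\sum_k((-1)^ky_kc^k-\bar y_k\gamma^k)$ plus an element of $\Lambda$. For $a=c^r$ or $\beta_j$ we have $Q_{(0)}a=0$. Hence $da=[D,Q_{(0)}]a=(Da)_{(0)}Q$, which is the partial derivative of $Q$ with respect to $\beta_r$ or $c^j$. This gives the other two formulas.

Since $[D,d]=(\partial Q)_{(0)}=0$, we obtain the currents used in [CSY]:

$$
J_j=-Dd\beta_j=y_j+\sum_{k,r}(-1)^{kr}h^r_{jk}\,D(c^k\beta_r).\tag{8}
$$

To check $d^2=0$, work in the commutative subalgebra generated by the $\bar y_i,\beta_i,c^i$. There (7) gives

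$$\sum(-1)^i(d\bar y_i)c^i=2\sum\bar y_iq^i,\qquad \sum(d\beta_i)q^i=-\sum\bar y_iq^i+\sum(-1)^i\beta_i\,dq^i.$$

So $dQ=2\sum(-1)^i\beta_i\,dq^i$. This vanishes, since $dq^i=0$ is the Jacobi identity of $\mathfrak h$ in Chevalley–Eilenberg form. Thus $2d^2=-(DdQ)_{(0)}=0$.

**Proposition 2.** *For every quadratic $\mathfrak h$, the vectors $U_W=U_{\mathfrak e}+U_\Lambda$, $G_W$ and $T_W=\frac12DG_W$ lie in $d(W_{\rm rel})$.*

*Proof.* **The current is exact.** Put $\xi=\sum_r\bar y^r\beta_r$. Invariance of the form gives $[y_k,y^r]=\sum_jh^r_{jk}y^j$. By (7),

$$
d\xi=N_{\mathfrak e}+U_\Lambda+\sum_{j,k,r}h^r_{jk}\big(c^k\bar y^j+(-1)^{j+kr}\bar y^jc^k\big)\beta_r .
$$

If $h^r_{jk}\ne0$, the parities satisfy $r\equiv j+k$, so $j+kr\equiv(j+1)(k+1)+1$. The last sum therefore vanishes. By (6), $d\xi=U_W$.

**The vector $G_W$ is closed.** The vector $Q$ has weight $\frac12$, and $W$ has no negative weights. Skew-symmetry and (1) give

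$$
dG_W=D(DQ)-\partial S(DQ)=\partial Q-\partial(Q-DSQ)=\partial DSQ .
$$

By (2) and (6), $SQ=\sum_ib_{i(0)}q^i=\sum_k(\operatorname{str}\operatorname{ad}u_k)\,c^k=0$.

**These vectors are relative.** None of $\xi,U_W,G_W$ contains an undifferentiated $c^j$, so each is killed by every $b_{i(0)}$. Their differentials are $U_W,0,0$. Hence each is also killed by $J_{i(0)}=[d,b_{i(0)}]$.

**The vector $G_W$ is exact.** Let $E=(U_W)_{(0)}$. By Lemma 1(iii), (6) and (F2), $G_W$ is a sum of eigenvectors of $E$ with eigenvalues $\pm1,\pm3$. So

$$(E^2-1)(E^2-9)\,G_W=0.$$

But $E=[d,\xi_{(0)}]$ acts as zero on $H(W_{\rm rel})$. Hence $9[G_W]=0$, and then $[T_W]=\frac12[G_W]_{(0)}[G_W]=0$. ∎

## 5. Proof of Theorem A

The summands $\mathfrak s_\nu$ are mutually orthogonal, because those with $\nu\geq1$ are perfect. So each is quadratic. Let $L_\nu$ be the operator $(T_{\mathfrak s_\nu})_{(1)}$ on $V(\mathfrak g)$, where $T_{\mathfrak s_\nu}$ is the conformal vector of $V(\mathfrak s_\nu)$. It preserves the finite-dimensional weight spaces of $V(\mathfrak g)$. Put

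$$M=\{m\in V(\mathfrak g): z_{(0)}m=0\text{ for all }z\in\mathfrak s_0\}.$$

This is a graded $V(\mathfrak h)$-submodule, since $\mathfrak s_0$ is central in $\mathfrak h$.

**Lemma 3.** *Let $0\ne m\in M$ be a generalized eigenvector of $L_\nu$ with eigenvalue $\mu\in\mathbb Q_{\le0}$. Then $\mu=0$, and $m$ commutes with $V(\mathfrak s_\nu)$.*

*Proof.* Call the operators $x_{(n+1)}$ and $\bar x_{(n)}$, for $x\in\mathfrak s_\nu$ and $n\ge0$, *lowering*. Each decreases both the conformal weight and the $L_\nu$-eigenvalue by a positive element of $\frac12\mathbb Z$. Call a vector *singular* if all of them kill it. The singular vectors in $M$ form an $\mathfrak s_\nu$-module under the zero modes, and it is a sum of finite-dimensional modules.

Take $D$, $S$ and the bases $e_i,e^i$ for $\mathfrak s_\nu$. For singular $w$ and any $a$, we have
$$(\bar xa)_{(n)}w=\sum_{k\ge0}\bar x_{(-k-1)}a_{(n+k)}w.$$
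The first expression in (4) therefore gives $Sw=0$ and $Dw=\sum(-1)^i\bar e_{i(-1)}e^i_{(0)}w$. By (1) and (2),

$$2L_\nu w=SDw=\sum_i(-1)^ie_{i(0)}e^i_{(0)}w .$$

So $2L_\nu$ acts on singular vectors as the Casimir element of $\mathfrak s_\nu$.

Suppose that $m$ is singular. If $\nu=0$, then $\mathfrak s_\nu$ acts trivially on $M$. If $\nu\ge1$, then by (F3) the eigenvalue of $L_\nu$ on a nontrivial irreducible summand lies in $\ell_\nu^{-1}\mathbb Q_{>0}$, which is disjoint from $\mathbb Q_{\le0}$. In both cases $m$ is $\mathfrak s_\nu$-invariant and $\mu=0$. A singular invariant vector commutes with $V(\mathfrak s_\nu)$.

Suppose that $m$ is not singular. Conformal weights are bounded below, so some product of lowering operators takes $m$ to a nonzero singular vector in $M$. Its generalized eigenvalue is rational and less than $\mu\le 0$. This contradicts the singular case. ∎

The complex does not depend on the basis of $\mathfrak h$, so choose one adapted to the summands. Then $W$ is the tensor product of the complexes $W_\nu$ attached to the $\mathfrak s_\nu$, and $(W_\nu)_{\rm rel}\subset C_{\rm rel}$.

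Apply Proposition 2 to each $\mathfrak s_\nu$. The commuting operators $\Delta_\nu=(T_{W_\nu})_{(1)}$ then preserve $C_{\rm rel}$, commute with $d$, and act as zero on $H(C_{\rm rel})$.

Write $C=V(\mathfrak g)\otimes R$, where $R=V(\mathfrak h')\otimes\Lambda$. Then

$$\Delta_\nu=L_\nu\otimes1+1\otimes L'_\nu ,$$

where $L'_\nu$ measures conformal weight in the $\nu$-th tensor factor of $R$. It is diagonalizable with eigenvalues in $\frac12\mathbb Z_{\ge0}$.

The $\Delta_\nu$ are thus locally finite, and the complex $C_{\rm rel}$ is the direct sum of their joint generalized eigenspaces. Let $Z$ be the joint generalized kernel. On every other summand some $\Delta_\nu$ is invertible and induces zero on cohomology, so that summand is acyclic. Hence $H(C_{\rm rel})=H(Z)$.

We show that $Z=K$. Since $K$ commutes with $W$, we have $K\subset Z$. Conversely, let $v\in Z$. For $u_i\in\mathfrak s_0$, formula (8) gives $J_{i(0)}=u_{i(0)}\otimes1$. Hence $v\in M\otimes R$. Write

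$$v=\sum_\alpha m_\alpha\otimes r_\alpha,\qquad 0\neq m_\alpha\in M,\qquad L'_\nu r_\alpha=n_{\nu\alpha}r_\alpha,$$

with the $r_\alpha$ linearly independent. Then $m_\alpha$ is a generalized eigenvector of each $L_\nu$, with eigenvalue $-n_{\nu\alpha}\in\mathbb Q_{\le0}$. By Lemma 3, every $m_\alpha$ lies in $K$ and every $r_\alpha$ has weight $0$.

So $v$ is a polynomial in the $c^i$ with coefficients in $K$. It is killed by every $b_{i(0)}=\partial/\partial c^i$, so $v\in K$. Since $d$ vanishes on $K$, the theorem follows. ∎

## 6. A criterion for N = 3/2 symmetry

**Lemma 4.** *Let $G$ be a superconformal vector of a vertex algebra $V$ with weights in $\frac12\mathbb Z_{\ge0}$ and $V_0=\mathbb C$. Let $U\in V_1$ be even with $SU=0$. Suppose that*

$$G=G_1+G_{-1}+G_{-3},\qquad U_{(0)}G_n=nG_n .$$

*Then $(G,U)$ is an N = 3/2 structure, with $G^\pm=G_{\pm1}$, $\Phi=G_{-3}$ and $\mathsf c=3\,U_{(1)}U$.*

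*Proof.* Call eigenvalues of the derivation $U_{(0)}$ *charges*. Since $T_{(2)}=S^2$, the vector $U$ is primary, so $T$ has charge $0$. Skew-symmetry gives $2U_{(0)}U=\partial(U_{(1)}U)=0$, so $U$ has charge $0$. From $[G_\lambda U]=DU$ we get

$$[U_\lambda G]=-DU=\sum_nnG_n .$$

Separate charges in this equation and in $[T_\lambda G]=(\partial+\frac32\lambda)G$. It follows that $[U_\lambda G_n]=nG_n$, and that $G_n$ is primary of weight $\frac32$.

By (1), $[G_\lambda DU]=(\partial+2\lambda)U$. So the brackets $P_{m,n}=[G_m{}_\lambda G_n]$, which have charge $m+n$, satisfy

$$
\sum_{m,n}P_{m,n}=2T+\tfrac{\mathsf c}{3}\lambda^2,\qquad -\sum_{m,n}nP_{m,n}=(\partial+2\lambda)U.
$$

We take the charge components of these two equations.

- **Charges $2$ and $-6$.** These give $P_{1,1}=P_{-3,-3}=0$.
- **Charge $-4$.** Both $P_{-1,-3}+P_{-3,-1}$ and $3P_{-1,-3}+P_{-3,-1}$ vanish. So $P_{-1,-3}=0$.
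- **Charge $0$.** Adding and subtracting the equations gives $P_{\pm1,\mp1}=T\pm(\frac12\partial+\lambda)U+\frac{\mathsf c}{6}\lambda^2$.
- **Charge $-2$.** Both $P_{1,-3}+P_{-1,-1}+P_{-3,1}$ and $3P_{1,-3}+P_{-1,-1}-P_{-3,1}$ vanish. So $P_{-1,-1}=-2P_{1,-3}$.

By weight, $P_{-1,-1}$ has degree at most $2$ in $\lambda$. Its $\lambda^2$-coefficient is a scalar of charge $-2$, hence zero. Skew-symmetry then forces its $\lambda$-coefficient to vanish. Thus $P_{1,-3}=F$ and $P_{-1,-1}=-2F$ for a vector $F$. Also

$$U_{(1)}U=U_{(1)}G^+_{(1)}G^-=G^+_{(2)}G^-=\mathsf c/3 .$$

Only the brackets with $F=G^+_{(0)}\Phi$ remain. The Jacobi identity gives

$$[X_\lambda F]=[[X_\lambda G^+]_\lambda\Phi]+(-1)^XG^+_{(0)}[X_\lambda\Phi].$$

For $X=T,U,G^-$ the right side is $(\partial+2\lambda)F$, $-2F$, $(\partial+3\lambda)\Phi$ respectively. For $X=G^+$ the equation reads $[G^+{}_\lambda F]=-G^+_{(0)}F$, and setting $\lambda=0$ shows that both sides vanish. Next, $\Phi$ commutes with $G^-$, and hence with $F=-\frac12G^-_{(0)}G^-$. Finally, $F$ commutes with $G^+$ and $\Phi$, and hence with itself. ∎

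## 7. Proof of Theorem B

**(a)** Write $\rho=\rho_{\mathfrak a}$. By (6), $\rho=\rho_{\mathfrak t}$. The subalgebra $\mathfrak p^\pm=\mathfrak e\oplus\mathfrak t^\pm$ of $\mathfrak d$ normalizes $\mathfrak t^\pm$. By Lemma 1(ii),

$$(x,\rho)=\pm\operatorname{str}_{\mathfrak t^\pm}\operatorname{ad}x\qquad(x\in\mathfrak p^\pm).$$

Supertraces vanish on brackets, so $\rho\perp[\mathfrak p^\pm,\mathfrak p^\pm]$. Equivalently,

$$[\rho,\mathfrak p^\pm]\subset(\mathfrak p^\pm)^\perp=\mathfrak t^\pm .$$

In particular, $\operatorname{ad}\rho$ preserves $\mathfrak a^+$ and $\mathfrak a^-$. By Lemma 1(i), $\rho_{(0)}$ commutes with $(N_{\mathfrak a})_{(0)}$. By (F1) and skew-symmetry, $[\rho_\lambda G_{\mathfrak d}]=\lambda\bar\rho$, so $\rho_{(0)}$ kills $G_{\mathfrak d}$. It therefore kills each component $G_n$ of Lemma 1(iii). Thus $(U_{\mathfrak a})_{(0)}G_n=nG_n$.

Moreover $G_3=0$, because $\mathfrak a^+$ is an isotropic subalgebra. Lemmas 1(iv) and 4 now give an N = 3/2 structure of central charge

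$$\mathsf c_{\mathfrak d}=\tfrac32\operatorname{sdim}\mathfrak d-3(\rho,\rho).$$

Lemma 1(ii) with $x=\rho$ gives $\operatorname{str}\mathcal D=-(\rho,\rho)$. This proves (a).

**(b) and (c).** By (F1), $G_K=G_{\mathfrak g}-G_{\mathfrak h}$ lies in $K$. So does $U_{\mathfrak t}=U_{\mathfrak a}-U_{\mathfrak e}$. Indeed, for $x\in\mathfrak h$, Lemma 1(i) gives $x_{(0)}U_{\mathfrak t}=0$ and $\bar x_{(0)}U_{\mathfrak t}=\overline{[x,\rho]}=0$. Lemma 1(iv), applied to $\mathfrak d$ and to $\mathfrak e$, gives $x_{(1)}U_{\mathfrak t}=0$. Higher modes kill $U_{\mathfrak t}$ by weight.

We thus have a sum of two commuting pairs:

$$(G_{\mathfrak d},U_{\mathfrak a})=(G_K,U_{\mathfrak t})+(G_{\mathfrak e},U_{\mathfrak e}).$$

Part (a) with $\mathfrak g=\mathfrak h$ shows that the last pair is an N = 3/2 structure of central charge $3\operatorname{sdim}\mathfrak h$.

Each field $X\in\{T,U,G^\pm,\Phi,F\}$ is a fixed linear combination of iterated $0$-th products of $G$ and $U$. Hence $X_{\mathfrak d}=X_K+X_{\mathfrak e}$ with $X_K\in K$, and

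$$[X_K{}_\lambda Y_K]=[X_{\mathfrak d}{}_\lambda Y_{\mathfrak d}]-[X_{\mathfrak e}{}_\lambda Y_{\mathfrak e}].$$

The right sides of the N = 3/2 relations are linear in the fields and in $\mathsf c$. So the $X_K$ satisfy them, with central charge $\mathsf c_{\mathfrak d}-3\operatorname{sdim}\mathfrak h$. The vector $T_K$ is conformal in $K$, because $T_{\mathfrak e}$ commutes with $K$.

The super-alternating form $(x,[y,z])$ on $\mathfrak a^-$ vanishes when one argument lies in $\mathfrak t^-$, since $[\mathfrak a^-,\mathfrak t^-]\subset\mathfrak t^-$ and $\mathfrak t^-\perp\mathfrak a^-$. By Lemma 1(iii), $\Phi_{\mathfrak d}=\Phi_{\mathfrak e}$. So $\Phi_K=0$, and $(G_K,U_{\mathfrak t})$ is an N = 2 structure on $K$ with the central charge stated in (b).

Finally,

$$G_C=G_K+G_W,\qquad U_C=U_{\mathfrak t}+U_W .$$

By Proposition 2, these are relative cocycles, cohomologous in $C_{\rm rel}$ to $G_K$ and $U_{\mathfrak t}$. Their classes therefore satisfy the N = 2 relations in both $H(C_{\rm rel})$ and $H(C)$. The class $[T_K]=[T_C]$ is a conformal vector of both, because $T_C$ is a conformal vector of $C$. ∎
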